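\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\orbit}{\mathcal{O}}
\newcommand{\xx}[1]{x^{(#1)}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}
\title{Short Proofs for Porous Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Lefaucheux, Ouaknine, Purser and Worrell showed that, for a nondeterministic affine loop with one integer variable, every unreachable point is excluded by a computable semi-linear inductive invariant. We prove this in half a page: either the reachability set is itself semi-linear, or a cofinite invariant suffices. A single graph search recovers their pseudo-polynomial running time. We also give short proofs of their three theorems on porous invariants for point targets in arbitrary dimension.
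\end{abstract}

\section{Introduction}

We study loops that start from an integer point $\xx{0}$ and apply, at each step, any one of finitely many affine maps. To certify that such a loop never visits a point $y$, one can exhibit an \emph{inductive invariant} that omits $y$: a set which contains $\xx{0}$ and which every map sends into itself. The set of reachable points always qualifies, but it may have no usable description. Lefaucheux, Ouaknine, Purser and Worrell~\cite{LOPW21} proposed to look for certificates among the semi-linear sets, and called these \emph{porous invariants}.

In one dimension there are two simple reasons why such a certificate may exist.

\begin{example}\label{ex:two}
Hofstadter's MU Puzzle, the motivating example of~\cite{LOPW21}, has start $1$, target $0$, and maps $x\mapsto 2x$ and $x\mapsto x-3$. Its reachability set is closed under subtracting $3$, so it meets each class modulo $3$ in nothing, in a ray, or in the whole class. We therefore know that this set is semi-linear before we know what it is.

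Now take start $2$, target $0$, and maps $x\mapsto 3x$ and $x\mapsto 1-x$. Neither map brings an integer closer to $\frac12$. Hence the cofinite set $\Z\setminus\{0,1\}$ is a certificate.
\end{example}

We show that one of these two reasons applies to every one-dimensional system.

\subsubsection*{Main Contributions.}
We take the main theorem of~\cite{LOPW21} to be its Theorem~6, on one-dimensional affine updates, which settles the motivating example and underlies the tool \textsc{porous}. Theorem numbers and comparisons of proofs refer to the arXiv text of~\cite{LOPW21}.

\begin{itemize}
\item We prove that theorem in full (Theorem~\ref{thm:main}). The original proof has four regimes and nine lemmas, and it develops procedures for saturating residue classes and accelerating cycles. Ours consists of the two cases of Example~\ref{ex:two} and an enumeration. It does not assume that reachability is decidable.
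\item Enumeration gives no time bound, whereas~\cite{LOPW21} proves in a separate lemma that unary inputs can be handled in polynomial time. We obtain this bound too, by one search in an explicit finite graph (Lemma~\ref{lem:time}).
\item We also reprove the other three theorems of~\cite{LOPW21} on porous invariants for point targets. None of them is needed for Theorem~\ref{thm:main}.
\begin{itemize}
\item Strongest $\Z$-linear invariants are computable (Theorem~\ref{thm:lattice}). Here a classical argument suffices, and we claim no novelty.
\item Deterministic systems always have semi-linear certificates (Theorem~\ref{thm:det}). The original proof relies on the polyhedral constructions of~\cite{FLOOPW}. We write down the required sets directly.
\item The existence of a semi-linear certificate is undecidable in general (Theorem~\ref{thm:undec}). We keep the plan of the original reduction but remove its ordering gadget and its digit estimates. This also lowers the dimension for two matrices from $91$ to $63$.
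\end{itemize}
\end{itemize}

\subsection{Related Work}

Fremont~\cite{Fremont} proved that one-dimensional affine reachability is decidable. He already separates the systems that generate a translation from those that do not, and confines the latter to a bounded interval. The corresponding cofinite invariant appears in~\cite{LOPW21}, and our second case is that construction with a convenient centre. Both papers spend most of their effort on systems with a translation, analysing how it interacts with the other maps. Our observation is that the theorem needs none of this analysis. Closure under one translation forces semi-linearity, and the mere existence of a certificate yields an algorithm. The latter principle is familiar from Leroux's work on vector addition systems~\cite{Leroux}, and the enumerability of invariants is also noted in~\cite{LOPW21}.

Finkel, G\"oller and Haase~\cite{FGH} place reachability in PSPACE, even with polynomial updates and control states. Our graph search shares with their work the use of residue classes outside a bounded interval, and it borrows a pumping step from~\cite[Lemma~3]{Fremont}. Tang, Zhang and Xia~\cite{TZX} recently showed that the stateless affine problem is PSPACE-complete for binary inputs.

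Invariants defined by congruences go back to Granger~\cite{Granger}, building on Karr~\cite{Karr}. The journal version~\cite{LOPW24} of~\cite{LOPW21} computes strongest $\Z$-linear invariants in polynomial time, a refinement that we do not reprove. In the deterministic case, the use of Kronecker's theorem comes from~\cite{LOPW21}, and invariant cones are a standard tool of hyperbolic dynamics. In the undecidability proof, the matrices for the infinite Post correspondence problem and the block encoding are adapted from Fijalkow et al.~\cite{FLOOPW}. The parabola that is climbed and then descended comes from~\cite{LOPW21}; see Monniaux~\cite{Mon19,Mon26} for related uses of parabolas.

\section{Preliminaries}

\begin{definition}[Systems and invariants]
A \emph{system} consists of a point $\xx{0}\in\Z^d$ and a finite set $F$ of affine maps with integer coefficients. When the maps are given by matrices, it is a \emph{linear dynamical system} (LDS). Its \emph{reachability set} $\orbit$ consists of the images of $\xx{0}$ under all finite compositions of maps from $F$, including the empty one.

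A set $I\subseteq\Z^d$ is \emph{stable} if $f(I)\subseteq I$ for all $f\in F$. An \emph{(inductive) invariant} is a stable set containing $\xx{0}$. It is \emph{separating} for a target $y$ if $y\notin I$.
\end{definition}

\begin{definition}[Linear and semi-linear sets]
For $\mathbb{K}\in\{\N,\Z\}$, a \emph{$\mathbb{K}$-linear set} has the form $b+p_1\mathbb{K}+\dots+p_m\mathbb{K}$ with $b,p_1,\dots,p_m\in\Z^d$. A finite union of $\N$-linear sets is \emph{$\N$-semi-linear}, or just \emph{semi-linear}.
\end{definition}

The semi-linear sets are exactly the sets definable in Presburger arithmetic, the first-order theory of $(\Z,+,\le)$, and this theory is decidable~\cite{GS}. Consequently we only have to prove that certificates exist.

\begin{lemma}\label{lem:search}
Suppose that, in some class of systems, every unreachable target has a separating semi-linear invariant. Then reachability is decidable for that class, and such an invariant can be computed for every unreachable target.
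\end{lemma}
\begin{proof}
Enumerate in parallel the compositions $w$ of maps from $F$ and the semi-linear sets $I$. Stop when $w(\xx{0})=y$, or when $I$ is a separating invariant. The second condition is a Presburger sentence, so it can be tested. By hypothesis, exactly one of the two searches succeeds.\qed
\end{proof}

\section{Strongest \texorpdfstring{$\Z$}{Z}-linear Invariants}

For the simplest class of porous invariants, the ascending-chain argument of Karr and Granger~\cite{Karr,Granger} applies directly. It needs neither a preliminary computation of the affine hull nor a volume estimate.

\begin{theorem}[{\cite[Theorem~2]{LOPW21}}]\label{thm:lattice}
Every LDS has a smallest $\Z$-linear invariant, and this invariant is computable.
\end{theorem}
\begin{proof}
For a finite set $S\ni\xx{0}$, let $H(S)=\xx{0}+\sum_{s\in S}(s-\xx{0})\Z$. This is the smallest $\Z$-linear set containing $S$. Start with $S=\{\xx{0}\}$. As long as $f(s)\notin H(S)$ for some $f\in F$ and $s\in S$, add $f(s)$ to $S$. Each test asks whether a linear system has an integer solution.

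The process stops, because $\Z^d$ has no infinite strictly increasing chain of subgroups. At that point $H(S)$ is stable, since $f(H(S))$ is the smallest $\Z$-linear set containing $f(S)$. As $S\subseteq\orbit$, every $\Z$-linear invariant contains $H(S)$.\qed
\end{proof}

\section{\texorpdfstring{$\N$}{N}-semi-linear Invariants}

We begin with the main theorem and then turn to arbitrary dimension. The three subsections are independent.

\subsection{Affine updates in one dimension}

\begin{theorem}[{\cite[Theorem~6]{LOPW21}}]\label{thm:main}
Let $\xx{0},y\in\Z$, and let $F$ be a finite set of maps $x\mapsto ax+b$ with $a,b\in\Z$. One can decide whether $y$ is reachable from $\xx{0}$ and, if it is not, compute a separating $\N$-semi-linear inductive invariant.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:search}, it suffices to assume $y\notin\orbit$ and show that such an invariant exists.

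\medskip\noindent\emph{Case 1: $F$ contains a non-zero translation or two distinct maps of slope $-1$.}
Two distinct maps of slope $-1$ compose to a non-zero translation. So in either event $\orbit+p\subseteq\orbit$ for some integer $p\ne0$. For each of the $|p|$ residues $r$ modulo $p$, the set $\{n\in\Z\mid r+pn\in\orbit\}$ is then upward closed. Hence $\orbit\cap(r+p\Z)$ is empty, or a ray $s+p\N$, or all of $r+p\Z$. Thus $\orbit$ is semi-linear, and we take $I=\orbit$.

\medskip\noindent\emph{Case 2: otherwise.}
Let $c\in\frac12\Z$ be the fixed point of the map of slope $-1$, or $c=0$ if there is no such map. Put
\[
R=\max\bigl(\{|y-c|\}\cup\{|f(c)-c| \mid f\in F\}\bigr),
\qquad
E=\{x\in\Z\mid |x-c|>R\}.
\]
The set $I=\orbit\cup E$ contains $\xx{0}$ and omits $y$. It is cofinite, hence semi-linear. Since $\orbit$ is stable, it remains to check that $f(x)\in I$ when $x\in E$ and $f\in F$. Let $a$ be the slope of $f$.
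\begin{itemize}
\item If $a=0$, then $f(x)=f(\xx{0})\in\orbit$.
\item If $|a|=1$, then $f$ is the identity or the reflection in $c$, so $f(x)\in E$.
\item If $|a|\ge2$, then $|f(x)-c|\ge 2|x-c|-|f(c)-c|>R$, so $f(x)\in E$.\qed
\end{itemize}
\end{proof}

\subsubsection*{Complexity.}
The proof of Theorem~\ref{thm:main} is complete. For an efficient algorithm, the enumeration can be replaced by a graph search, which we give in Appendix~\ref{app:time}.

\begin{lemma}\label{lem:time}
If the input is written in unary, both tasks of Theorem~\ref{thm:main} can be carried out in polynomial time.
\end{lemma}

\subsection{Existence of invariants for deterministic LDS}

\begin{theorem}[{\cite[Theorem~4]{LOPW21}}]\label{thm:det}
Let $M\in\Z^{d\times d}$ and $\xx{0},y\in\Z^d$. If $y$ is none of the points $\xx{n}=M^n\xx{0}$, $n\in\N$, then a separating $\N$-semi-linear inductive invariant exists and can be computed.
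\end{theorem}

We use Kronecker's theorem~\cite{Kronecker}: if all roots of a monic integer polynomial have modulus at most $1$, then its non-zero roots are roots of unity. We write $\norm{\cdot}$ for the maximum norm and for its operator norm.

\begin{proof}
It is enough to find $k\ge1$ and a semi-linear set $J$ such that
\begin{equation}\label{eq:J}
y\notin J,\qquad M^kJ\subseteq J,\qquad \xx{n}\in J\text{ for all large }n.
\end{equation}
Indeed, $J'=\{v\mid v,Mv,\dots,M^{k-1}v\in J\}$ is then semi-linear and stable, omits $y$, and contains all but finitely many points of $\orbit$. So $\orbit\cup J'$ is a separating semi-linear invariant, and Lemma~\ref{lem:search} applies.

Let $\pi$ be the projection onto the sum of the generalised eigenspaces of $M$ with eigenvalues of modulus greater than $1$, along the sum of the others. It is a real matrix that commutes with $M$.

\medskip\noindent\emph{Case 1: $\pi\xx{0}\ne0$.}
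Choose a rational matrix $Q$ with $\norm{Q-\pi}\le\frac14$, and take the Presburger-definable set
\[
J=\{v\in\Z^d\mid \norm{v}>\norm{y}\text{ and }\norm{Qv}\ge\tfrac12\norm{v}\}.
\]
The Jordan form gives $\alpha,\beta>0$ and $\rho>1$ such that, for all $v\in\R^d$ and $n\ge1$,
\[
\norm{\pi M^nv}\ge\alpha\rho^n\norm{\pi v},
\qquad
\norm{M^nv-\pi M^nv}\le\beta n^d\norm{v}.
\]
Fix $\varepsilon>0$ and consider the non-zero integer vectors $v$ with $\norm{\pi v}\ge\varepsilon\norm{v}$. Uniformly over these vectors, $\norm{M^nv}\to\infty$ and $\norm{\pi M^nv}/\norm{M^nv}\to1$. Once the norm exceeds $\norm{y}$ and the ratio exceeds $\frac34$, we have $M^nv\in J$. Thus every sufficiently high power of $M$ sends all these vectors into $J$. For small $\varepsilon$ they include $\xx{0}$, and for $\varepsilon=\frac14$ they include all of $J$. This proves~\eqref{eq:J}.

\medskip\noindent\emph{Case 2: $\pi\xx{0}=0$.}
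Let $\mu$ be the monic polynomial of least degree with $\mu(M)\xx{0}=0$. Its roots have modulus at most $1$. It is rational and divides the characteristic polynomial of $M$, so it has integer coefficients. By Kronecker's theorem, $\mu(t)$ divides $t^d(t^k-1)^d$ for some $k\ge1$.

Put $N=M^k-\mathrm{Id}$, and let $z$ be one of the $k$ points $\xx{d},\dots,\xx{d+k-1}$. Then $N^dz=0$. For $r\in\N$, define the $\N$-linear set
\[
L_r(z)=\{z+a_1Nz+\dots+a_dN^dz\mid a_1,\dots,a_d\in\N,\ a_1\ge r\}.
\]
The matrix $M^k=\mathrm{Id}+N$ maps $L_r(z)$ into $L_{r+1}(z)\subseteq L_r(z)$. In particular, $M^{kn}z\in L_r(z)$ for all $n\ge r$.

If $Nz=0$, then $L_r(z)=\{z\}$ omits $y$. Otherwise the non-zero vectors among $Nz,N^2z,\dots$ form a Jordan chain and are linearly independent. Each point of $L_0(z)$ then determines its coefficient $a_1$, so $L_r(z)$ omits $y$ when $r$ is large. For large $r$, the union $J$ of the $k$ sets $L_r(z)$ therefore satisfies~\eqref{eq:J}.\qed
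\end{proof}

\subsection{Undecidability for nondeterministic LDS}

The following statement contains Theorem~5 of~\cite{LOPW21}, where the dimension is $91$.

\begin{theorem}\label{thm:undec}
For each $d\ge63$, it is undecidable whether an LDS with two $d\times d$ matrices has a separating $\N$-semi-linear invariant for a given point target.
\end{theorem}

Let $(u_1,v_1),\dots,(u_8,v_8)$ be pairs of words over $\{0,2\}$. For $w\in\{1,\dots,8\}^*$, write $u_w$ and $v_w$ for the corresponding concatenations. Call $w$ \emph{consistent} if one of $u_w,v_w$ is a prefix of the other. The infinite Post correspondence problem asks whether there is an infinite word whose finite prefixes are all consistent. It is undecidable for eight pairs~\cite{DL}. By K\"onig's lemma, the answer is negative exactly when the consistent words have bounded length.

Let $[u]$ be the number with ternary expansion $0.u$. The closed interval from $[u]$ to $[u]+3^{-|u|}$ is one of the subintervals of $[0,1]$ in the construction of the Cantor set. Two such intervals meet exactly when one of their words is a prefix of the other.

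\begin{proof}
We first reduce to an affine program with two locations. For a program, an invariant consists of one set per location; it contains the initial state and is closed under the transitions.

\medskip\noindent\emph{The program.}
Let $K=3^\ell$, where $\ell$ bounds the lengths of all $u_i$ and $v_i$. Location~1 has variables $(s,c,e,k,n)$, initially $(0,1,1,0,0)$. For $i=1,\dots,8$ it has a loop performing
\begin{align*}
(s,c,e)&\leftarrow K\cdot\bigl(s+c[u_i]-e[v_i],\ 3^{-|u_i|}c,\ 3^{-|v_i|}e\bigr),\\
(k,n)&\leftarrow(k+1,\ n+2k+1).
\end{align*}
All coefficients are integers. After a word $w$ we have $k=|w|$, $n=k^2$, and
\[
(s,c,e)=K^{k}\cdot\bigl([u_w]-[v_w],\ 3^{-|u_w|},\ 3^{-|v_w|}\bigr).
\]
So $w$ is consistent exactly when $s+c\ge0$ and $e-s\ge0$.

A ninth transition moves to location~2 and sets its variables $(a,b,k,n)$ to $(s+c,e-s,k,n)$. Location~2 has four loops. Three of them decrement $a$, $b$ and $n$ respectively. The fourth is $(k,n)\leftarrow(k-1,n-2k+1)$, which preserves $n-k^2$. The target is $(0,0,0,1)$ at location~2.

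\medskip\noindent\emph{Consistent words of every length.}
Let $(I_1,I_2)$ be a separating invariant, and let $k\ge0$. The state $(0,0,k,n)$ is reachable if $n\le k^2$, and it leads to the target if $n>k^2$. So it belongs to $I_2$ exactly when $n\le k^2$. If $I_2$ were semi-linear, then the set of squares would be Presburger-definable. It is not, since it is infinite and contains no infinite arithmetic progression.

\medskip\noindent\emph{No consistent word longer than $m$.}
Let $D$ be the set of states at location~1 with $c,e\ge0$ and $\min(s+c,e-s)<0$. It contains the state reached by every inconsistent word. When $c,e\ge0$, the inequalities $0\le[u]\le[u]+3^{-|u|}\le1$ show that the values after any of the eight loops satisfy
\[
s'+c'\le K(s+c),\qquad e'-s'\le K(e-s).
\]
Hence these loops preserve $D$. Let $I_1$ consist of $D$ and the finitely many states reached by consistent words. Define $I_2$ by the formula
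\[
a<0\ \vee\ b<0\ \vee\ k<0\ \vee\ \bigvee_{j=0}^m\,(k=j\wedge n\le j^2).
\]
The ninth transition maps $I_1$ into $I_2$, the four loops preserve $I_2$, and $I_2$ omits the target. So $(I_1,I_2)$ is a separating semi-linear invariant.

\medskip\noindent\emph{Two matrices.}
Replace each location with $t$ outgoing transitions by a chain of $t-1$ locations, whose head takes the place of the original. At the $j$th location of the chain, label $0$ performs the $j$th transition. Label $1$ moves down the chain without changing the variables, except at the last location, where it performs the $t$th transition. An old invariant extends by copying its sets along the chains, and a new invariant restricts to the heads.

Give each location $q$ its own block of coordinates, and let $\iota_q(v)$ have $(v,1)$ in that block and zeros elsewhere. This uses $8\cdot6+3\cdot5=63$ coordinates; any further ones stay zero. Each location has exactly one transition with each label $\sigma$. So there is an integer matrix $M_\sigma$ with $M_\sigma\iota_q(v)=\iota_{q'}(f(v))$ whenever that transition leads from $q$ to $q'$ with update $f$. Encode the initial state and the target in the same way.

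A separating semi-linear invariant $(I_q)_q$ of the program yields one for the LDS, namely $\bigcup_q\iota_q(I_q)$. Conversely, such an invariant $I$ of the LDS yields $(\iota_q^{-1}(I))_q$ for the program.\qed
\end{proof}

\section{Conclusions and Open Directions}

One-dimensional affine loops have porous certificates because their maps of slope $\pm1$ either generate a non-zero translation or share a fixed point. The other maps play almost no part. Indeed, the existence proof also covers integer polynomial updates of higher degree: Case~1 never inspects them, and Case~2 only needs a larger $R$.

Both cases depend on working on the line. In the plane, closure under one translation no longer implies semi-linearity. Our arguments do not determine the least dimension in which the existence of a separating semi-linear invariant is undecidable, and we have no reason to think that $63$ is optimal for two matrices.

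\appendix

\section{Proof of Lemma~\ref{lem:time}}\label{app:time}

We choose a period $p$ and a threshold $T$ according to the two cases in the proof of Theorem~\ref{thm:main}. Let $B$ be the largest absolute value of a constant term of a map in $F$.

In Case~1, a translation $h(x)=x+p$ with $1\le|p|\le2B$ is a composition of at most two maps of $F$. After the change of variable $x\mapsto-x$ if necessary, we have $p>0$. Put $T=|y|+pB$. In Case~2, put $p=1$ and $T=\lceil|c|+R\rceil$.

Partition $\Z$ into $2T+1+2p$ \emph{cells}: the singletons in $[-T,T]$ and, for each class modulo $p$, its part above $T$ and its part below $-T$. Let $P$ be the set of integers from which $y$ is reachable.

\begin{lemma}\label{lem:cells}
The set $P$ is a union of cells.
\end{lemma}
\begin{proof}
If some constant map of $F$ has its value in $P$, then $P=\Z$. Otherwise no run ending in $y$ uses a constant map, and we may ignore these maps. In Case~2, the remaining maps preserve $E$, which omits $y$. So $P\subseteq[-T,T]$, and we are done.

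In Case~1, let $x$ and $x'$ lie in the same infinite cell, and let $w$ be a composition with $w(x)=y$. We show that $x'\in P$. It suffices to reach from $x'$ a point that is at most $y$ and congruent to $y$ modulo $p$, since iterating $h$ then leads to $y$. All maps respect congruence, so $w(x')\equiv y\pmod p$.

Suppose first that $w$ uses a map of negative slope or a translation by a negative amount. Write $w=v\circ f\circ u$, where $f$ is the last such map applied. Then $v$ has positive slope. According to the type of $f$, consider the points
\[
(v\circ f\circ h^n\circ u)(x')\qquad\text{or}\qquad(v\circ f^{1+np}\circ u)(x').
\]
They are congruent to $y$ and tend to $-\infty$ as $n\to\infty$, as required.

Otherwise, every map $f$ in $w$ has slope at least $2$ or is a translation by a non-negative amount. Such a map satisfies
\[
f(z)\ge z\quad\text{for }z\ge B,\qquad\qquad f(z)\le z+B\quad\text{for }z\le0.
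\]
The first inequality rules out $x>T$, so $x,x'<-T$. Follow the run of $w$ modulo $p$, and delete the steps between any two occurrences of the same residue. This leaves a composition $w'$ of fewer than $p$ maps with $w'(x')\equiv y\pmod p$. By the second inequality and induction, $j$ steps of $w'$ take $x'$ to a value below $-T+jB\le-|y|$. Hence $w'(x')\le y$.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:time}]
Draw an edge from a cell $C$ to a cell $C'$ if $f(C)$ meets $C'$ for some $f\in F$. Let $I$ be the union of the cells reachable in this graph from the cell of $\xx{0}$. By construction $I$ is a semi-linear invariant, so it contains $y$ if $y$ is reachable.

Since $f(x)\in P$ implies $x\in P$, Lemma~\ref{lem:cells} shows that no edge leads from a cell outside $P$ to a cell inside $P$. If $y$ is unreachable, then $\xx{0}\notin P$, so $I$ is disjoint from $P$ and omits $y$. Thus the test $y\in I$ decides reachability, and $I$ is the required certificate when the answer is negative.

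For unary inputs the number of cells is polynomial. Each image $f(C)$ is a point or an arithmetic progression within one class modulo $p$. Testing an edge therefore amounts to comparing two residues and solving at most two linear inequalities in one unknown over $\N$. So the graph can be built and searched in polynomial time.\qed
\end{proof}

\end{document}
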